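\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}

\begin{document}
\title{Chaos in the Colpitts oscillator at large gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the Colpitts oscillator with the exponential transistor law is chaotic. We find an explicit sequence $Q_1<Q_2<\cdots$ of quality factors such that: (a) for $Q_N<Q<Q_{N+1}$ and every large gain, each solution converges to the equilibrium, to an attracting relaxation cycle, or to a hyperbolic set modelled on the full shift on $N$ symbols; (b) each $Q_j$ is a large gain limit of Shilnikov homoclinic bifurcations. An infinite family of such bifurcations was reported numerically by De Feo, Maggio and Kennedy. Finally, (c) for every large $Q$ there is a strange attractor with an SRB measure for a positive measure set of gains. The proofs use no computer assistance.
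\end{abstract}
\maketitle

\section{Introduction}
In this paper we study the standard model \cite{MDK} of the Colpitts oscillator:
\begin{equation}\label{eq.colpitts}
\begin{aligned}
\dot x_1&=\frac{g}{Q(1-k)}\left(1-e^{-x_2}+x_3\right),\\
\dot x_2&=\frac{g}{Qk}\,x_3,\\
\dot x_3&=-\frac{Qk(1-k)}{g}(x_1+x_2)-\frac1Q x_3 .
\end{aligned}
\end{equation}
Here $x_1,x_2$ are capacitor voltages and $x_3$ is the inductor current. The parameters are the \textit{loop gain} $g>0$, the \textit{quality factor} $Q>0$ and a capacitance ratio $k\in(0,1)$. Setting
\[
a=1/Q,\qquad \eps=Q/g,\qquad X=\eps x_2,
\]
shows that \eqref{eq.colpitts} is linearly conjugate to
\begin{equation}\label{eq.main}
\dddot X+a\ddot X+\dot X=F-1,\qquad F=e^{-X/\eps}.
\end{equation}
The origin is the only equilibrium. It loses stability in a Hopf bifurcation at $g=1$.

Since Kennedy \cite{Ken} reported chaos in this circuit, it has been one of the standard examples of a chaotic electronic oscillator. The references \cite{MDK,DMK,DM} explore the $(g,Q)$-plane by simulation, numerical continuation and normal forms. The central finding of \cite{DMK} is that the bifurcation diagram is organized by an infinite family of homoclinic bifurcations. Much less has been proved. The reference \cite{VLS} uses a Lyapunov function to study boundedness for a Colpitts model. In \cite{JKSW} the authors obtain unique limit cycles for two oscillators with exponential nonlinearities, but those systems are planar and cannot be chaotic. Validated numerics may certify a horseshoe at an individual parameter value. To our knowledge, however, there is no analytical proof of chaos for \eqref{eq.colpitts}, and neither the homoclinic family nor a strange attractor has been established rigorously.

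We prove all three by studying the limit $\eps\to0$. In this limit \eqref{eq.main} is affine for $X>0$, and $X=0$ acts as a wall. Since the equation has order three, the wall does not reflect the velocity. A \textit{grazing} impact gives the acceleration a finite upward jump, whereas a transverse, or \textit{hard}, impact gives it a jump of order $1/\eps$.

\subsection{Overview}
In section \ref{sec.limit} we find all solutions of the affine equation that leave the wall and return to it tangentially. Their number changes at explicit values $Q_j$. In section \ref{sec.impacts} we resolve the impacts. For this we adjoin the exponential as a dependent variable, a technique of Kristiansen \cite{Kri}, and apply a weighted blowup \cite{KS}. The limiting system is the Blasius equation.

In section \ref{sec.global} we determine the fate of every solution for $Q\notin\{Q_j\}$ and large $g$ (Theorem \ref{thm.global}). In section \ref{sec.homoclinic} we construct homoclinic orbits near each $Q_j$ (Theorem \ref{thm.homoclinic}). In section \ref{sec.srb} we let $Q\to\infty$ and obtain strange attractors (Theorem \ref{thm.srb}), using the theory of Wang and Young \cite{WY1,WY2,WY3}. The estimates in the charts of the blowup are given in the appendices.

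\section{The singular limit}\label{sec.limit}
\subsection{Setup}
We write
\[
z=(X,V,W)=(X,\dot X,\ddot X),\qquad u=V+1,\qquad I=W+aV+X,
\]
so that $\dot I=F-1$. The letter $C$ denotes constants independent of $\eps$. Solutions of \eqref{eq.main} with $F$ replaced by $0$ are called \textit{free}. They satisfy
\begin{equation}\label{eq.free}
\dot u=W,\qquad \dot W=-aW-u,\qquad \dot I=-1 .
\end{equation}
Let $h$ solve $\ddot h+a\dot h+h=1$ with $h(0)=\dot h(0)=0$, and put $H(t)=\int_0^th$. The energy $E=(1-h)^2+\dot h^2$ satisfies $E(0)=1$ and $\dot E=-2a\dot h^2$. Hence $0<h<2$ and $|\dot h|\le1$ for $t>0$, and $h\to1$ exponentially. In particular $h_0=\inf_{t\ge1}h(t)>0$. The free solution $z_A$ with $z_A(0)=(0,0,A)$ has first component $X_A=Ah-H$.

Every solution of \eqref{eq.main} satisfies
\begin{equation}\label{eq.voc}
X(t)=X_{\rm free}(t)+\int_0^th(t-s)F(s)\,ds,
\end{equation}
where $X_{\rm free}$ is the free solution with the same data at $t=0$. Thus $X\ge X_{\rm free}$ for $t\ge0$. So $F$ is bounded on bounded forward intervals, and solutions exist for all positive times.

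Near the wall we use the function
\[
L=W(V-X)+\tfrac{a+1}2V^2+2XV-\tfrac12X^2+X+\eps(F-1).
\]
\begin{lemma}\label{lem.lyap}
We have $L\ge0$ on the plane $V=X$. If $0<\eps\le\delta\le\frac12(2+a)^{-2}$, then
\begin{equation}\label{eq.lyap}
\dot L\ge\tfrac13|z|^2+\tfrac12|X(F-1)|\qquad\text{for }X\le\delta .
\end{equation}
In particular, a bounded forward orbit contained in $\{X\le\delta\}$ converges to the origin.
\end{lemma}
\begin{proof}
The first claim follows from $X+\eps(F-1)\ge0$. Differentiation gives
\[
\dot L=W^2+V^2+(2+a)XW+X(1-F).
\]
The function $(1-F)/X$ is decreasing, so it is at least $1/(2\delta)\ge(2+a)^2$ for $X\le\delta$. Now use $(2+a)|XW|\le\frac23W^2+\frac38(2+a)^2X^2$.
\end{proof}

\subsection{Flights}
A \textit{flight} is a free solution on an interval $[0,T]$ with $X=V=0$ at both endpoints and $X>0$ in between. We write $A=W(0)$ and $B=W(T)$. Both are nonnegative, and $T=A-B$ by \eqref{eq.free}.

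For $0<a<2$ put
\[
\omega=\sqrt{1-a^2/4},\quad \lambda=-\tfrac a2+i\omega,\quad m=\tfrac2a-a,\quad D(w)=w^2+aw+1,
\]
and
\[
G(B,A)=\int_B^A\frac{w(w-m)}{D(w)}\,dw,\qquad K(B,A)=\frac{\omega}{\pi a}\int_B^A\frac{w}{D(w)}\,dw .
\]
The condition on $K$ below is a version of the integral characterization of planar return maps in \cite{CF}.

\begin{lemma}\label{lem.turn}
Let $A,B\ge0$. The free solution through $(X_0,0,A)$ reaches a point $(X_1,0,B)$ at a positive time if and only if $a<2$ and $K(B,A)$ is a positive integer. In that case $B<A$ and $X_1-X_0=G(B,A)$.
\end{lemma}
\begin{proof}
If such a return occurs at time $T$, then $\dot u$ has two zeros in $[0,T]$, which requires $a<2$. The variable
\begin{equation}\label{eq.zeta}
\zeta=W-\bar\lambda u
\end{equation}
satisfies $\dot\zeta=\lambda\zeta$. The return condition is therefore $(A-\bar\lambda)e^{\lambda T}=B-\bar\lambda$, that is,
\[
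\lambda T=2\pi ij-\int_B^A\frac{dw}{w-\bar\lambda}\qquad\text{for some }j\in\mathbb Z .
\]
Multiplying by $\bar\lambda$ shows that $T$ is real exactly when $K(B,A)=j$. Taking real parts then gives $aT=\log(D(A)/D(B))$. So $T>0$ exactly when $A>B$, that is, when $j\ge1$. Finally, $\dot I=-1$ gives $X_1-X_0=A-B-T=G(B,A)$.
\end{proof}

For $0<a<\sqrt2$ let $T_*(a)$ be the positive root of
\[
e^{aT}=1+aT+T^2,
\]
or equivalently of $G(0,T)=0$. The equation reads $\sum_{n\ge2}a^nT^{n-2}/n!=1$, so $T_*$ decreases strictly from $\infty$ to $0$. The factors $\omega/a$ and $1/D(w)$ also decrease with $a$. Hence
\[
J(a)=K(0,T_*(a))
\]
decreases strictly from $\infty$ to $0$ on $(0,\sqrt2)$. We define
\begin{equation}\label{eq.Qj}
Q_0=0,\qquad J(1/Q_j)=j\quad\text{for }j\ge1 .
\end{equation}
Then $Q_j\uparrow\infty$. For orientation, $Q_1\approx1.85$, $Q_2\approx2.65$ and $Q_3\approx3.38$. No numerical values are used in the proofs.

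\begin{proposition}\label{prop.flights}
For $Q_N\le Q<Q_{N+1}$ there are exactly $N$ flights. Their data $(A_j,B_j,T_j)$, $j=1,\dots,N$, can be labelled so that $K(B_j,A_j)=j$. The $A_j$ are distinct, the $B_j$ are distinct, and
\begin{equation}\label{eq.order}
0\le B_i<m<A_j\qquad\text{for all }i,j .
\end{equation}
Moreover $B_j=0$ if and only if $Q=Q_j$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.turn}, a flight has $G(B,A)=0$ and $K(B,A)\in\mathbb N$. The first condition forces $B<m<A$, and hence $a<\sqrt2$. For $B\in[0,m)$ it has a unique solution $A(B)>m$, which decreases continuously and strictly from $T_*$ to $m$. Thus $K(B,A(B))$ decreases strictly from $J(a)$ to $0$. This gives one pair $(B_j,A_j)$ for each integer $1\le j\le J(a)$.

It remains to check that $X>0$ between the endpoints. At an interior local minimum we have $V=0$ and $W=w\ge0$. Lemma \ref{lem.turn} gives $B_j<w<A_j$ and $X=G(w,A_j)=-G(B_j,w)$. The first expression is positive if $w\ge m$, and the second is positive if $w<m$.
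\end{proof}

\section{Impacts}\label{sec.impacts}
\subsection{Blowup}
Since $\dot F=-VF/\eps$, equation \eqref{eq.main} gives a closed polynomial system for $(V,W,F)$. For a constant $\sigma>0$ we put
\[
t=\sigma\tau,\qquad v=\frac{\sigma V}{\eps},\qquad w=\frac{\sigma^2W}{\eps},\qquad q=\frac{\sigma^3F}{\eps},\qquad \rho=\frac{\sigma^3}{\eps}.
\]
This is a blowup at infinity with weights $(1,2,3,3)$. With $()'=d/d\tau$ it gives
\begin{equation}\label{eq.inner}
v'=w,\qquad w'=q-a\sigma w-\sigma^2v-\rho,\qquad q'=-vq .
\end{equation}
For $\sigma=\rho=0$ we obtain
\begin{equation}\label{eq.blasius}
v'=w,\qquad w'=q,\qquad q'=-vq,
\end{equation}
which is the Blasius equation $v'''+vv''=0$. The solutions that we need are the mixing layers of Chapman \cite{Cha} and Lock \cite{Loc}; see also \cite{Cop}. We prove all the properties that we use. Three choices of $\sigma$ serve as charts:
\[
\kappa_1:\ \sigma=\eps/|V(0)|,\qquad \kappa_2:\ \sigma=\eps^{1/2},\qquad \kappa_3:\ \sigma=\eps^{1/3}.
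\]
They describe hard impacts, grazing impacts and the equilibrium, respectively. The last one appears in section \ref{sec.homoclinic}.

\subsection{Chart $\kappa_1$}
The equilibrium $(-1,0,0)$ of \eqref{eq.blasius} has eigenvalues $0,0,1$. Its strong unstable manifold contains a solution with $q=e^{-\xi_*}$, $v=\xi_*'$ and $w=\xi_*''$, where $\xi_*+\tau$ and its derivatives are $\OO(e^\tau)$ as $\tau\to-\infty$. Along this solution $w$ is positive and increasing. Hence $v$ eventually grows at least linearly, $q$ has Gaussian decay as $\tau\to\infty$, and
\[
c=\lim_{\tau\to\infty}\xi_*''(\tau)\in(0,\infty).
\]

Let $\ell=\log^2\eps_0$, where $\eps/\eps_0\in[\frac12,2]$. Outside section \ref{sec.srb} we take $\eps_0=\eps$. Put $\nu=-V=1-u$ and define the section
\[
\Sigma:\quad X=\chi(u):=\eps\left(\ell+\log(\eps^2\nu^{-3})\right),\qquad u^2+W^2\le10^{-4},
\]
with coordinates $(u,W)$. We call a function $\Ot(\eps^n)$ if it, and each of its derivatives with respect to $(u,W,\log\eps)$ at fixed $\ell$, is $\OO(\eps^n\ell^C)$ for some $C$.

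\begin{lemma}\label{lem.hard}
Let $a$ be bounded and $\eps$ small. The solution starting at $(u,W)\in\Sigma$ reaches, at time $2\ell\eps/\nu$, a point $z^+$ with
\[
\eps\ell\le X^+=\Ot(\eps),\qquad 0<V^+=\Ot(1),\qquad W^+=c_\ell\,\nu^2\eps^{-1}+\Ot(1).
\]
Here $c_\ell$ depends only on $\ell$, continuously, and $c_\ell\to c$ as $\ell\to\infty$.
\end{lemma}

\begin{proposition}\label{prop.return}
Let $a$ be bounded, let $a\ge\frac3c\,\eps\log\frac1\eps$, and let $\eps$ be small. Then the first return map $P:\Sigma\to\Sigma$ is well defined. For every $n$ it agrees, up to $\Ot(\eps^n)$, with the map $(u,W)\mapsto z^+$ followed by the free flow to $\Sigma$. The free passage takes the time $T=I(z^+)+\OO(1)$.
\end{proposition}
Both statements are proved in Appendix \ref{app.hard}.

\subsection{Chart $\kappa_2$}
Here $w=W$, $q=\sqrt\eps F$ and $\rho=\sigma$. Let $\mathcal U$ be the set of $(w_0,q_0)\in(0,\infty)^2$ for which the solution of \eqref{eq.blasius} through $(0,w_0,q_0)$ exists on $\mathbb R$ and has $w_->0$, where $w_\pm=\lim_{\tau\to\pm\infty}w$.

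\begin{lemma}\label{lem.lock}
The set $\mathcal U$ is open, and $(w_0,q_0)\mapsto(w_-,w_+)$ is an analytic diffeomorphism from $\mathcal U$ onto $\{(B,A)\,|\,0<B<A\}$.
\end{lemma}

We use $(B,A)=(w_-,w_+)$ as coordinates for the point of the plane $V=0$ with $(W,\sqrt\eps F)=(w_0,q_0)$. Let $z^\eps(t;B,A)$ be the solution of \eqref{eq.main} that passes through this point at $t=0$.

\begin{lemma}\label{lem.graze}
As $\eps\to0$,
\begin{align*}
z^\eps(t;B,A)&\to z_A(t)\quad\text{if $t>0$ and $X_A>0$ on $(0,t]$},\\
z^\eps(t;B,A)&\to z_B(t)\quad\text{if $t<0$ and $X_B>0$ on $[t,0)$},
\end{align*}
locally in $C^1$ with respect to $(t,B,A)$. Moreover $W>0$ on an interval around $t=0$ that is independent of $\eps$.
\end{lemma}
These two lemmas are proved in Appendix \ref{app.graze}.

\section{Global dynamics at large gain}\label{sec.global}
\subsection{Main result}
\begin{theorem}\label{thm.global}
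Let $N\ge0$ and $Q_N<Q<Q_{N+1}$, with $Q_j$ as in \eqref{eq.Qj}. For all sufficiently large $g$ the following holds for \eqref{eq.colpitts}.
\begin{itemize}
\item[(a)] There is a hyperbolic attracting periodic orbit $\Gamma$ of period $(c+o(1))g/Q$.
\item[(b)] There is a compact hyperbolic set $\Lambda$ on which the flow is a suspension of the full shift on $N$ symbols. The return time for the symbol $j$ tends to $T_j$ as $g\to\infty$.
\item[(c)] Every solution converges, as $t\to\infty$, to the origin, to $\Lambda$ or to $\Gamma$. Lebesgue almost every solution converges to $\Gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
The set $\Lambda$ is empty for $N=0$ and is a single saddle cycle for $N=1$. Thus, for $Q\notin\{Q_j\}$, the oscillator has a horseshoe at large gain if and only if $Q>Q_2$. In that case the topological entropy of $\Lambda$ tends to the root $x$ of $\sum_{j\le N}e^{-xT_j}=1$. Since $T_*\sim2Q\log Q$, we have $N\sim\pi^{-1}Q\log Q$ as $Q\to\infty$.
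\end{remark}

In the rest of this section $a$ is fixed, $\delta=\frac12(2+a)^{-2}$ and $\eps$ is small. We let $\mu>0$ be an exponential decay rate for the $(u,W)$-system in \eqref{eq.free}.

\subsection{The relaxation cycle}
In Proposition \ref{prop.return} the free flow contracts $(u,W)$ by a factor $\OO(e^{-\mu T})$, with $T\sim c\nu^2/\eps$. All other factors in the derivative are bounded by powers of $1/\eps$. Hence $P$ tends to $0$ in $C^1$, and it is a contraction of $\Sigma$. Its fixed point gives $\Gamma$, which proves (a).

The basin of $\Gamma$ contains the tube
\[
\mathcal T=\{X\ge1,\ u^2+W^2\le\tfrac12\cdot10^{-4}\}.
\]
Indeed, $\frac{d}{dt}(u^2+W^2)\le F^2/(2a)$, and $\int F^2dt=o(1)$ while $X$ descends to $\chi(u)$ with $V\le-0.99$. So every orbit from $\mathcal T$ meets $\Sigma$.

\subsection{The horseshoe}
We write the return map in the cross form of Shilnikov \cite{Shi2} and argue as in an anti-integrable limit \cite{AA}. By Proposition \ref{prop.flights}, $0<B_i<A_j$ for all $i,j\le N$. For each $j$ consider the matching equation
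\begin{equation}\label{eq.match}
z^\eps(\tfrac12T_j;B,A)=z^\eps(\tfrac12T_j-T;B',A').
\end{equation}
The unknown $(A,B',T)$ is near $(A_j,B_j,T_j)$, and the parameter $(B,A')$ is near one of the points $(B_i,A_l)$. By Lemma \ref{lem.graze}, equation \eqref{eq.match} converges in $C^1$ to
\[
z_A(\tfrac12T_j)=z_{B'}(\tfrac12T_j-T).
\]
This does not involve $(B,A')$, and it is solved by $(A_j,B_j,T_j)$. Transport its three partial derivatives to the end of the flight by the linearized free flow. Up to sign they become
\[
(h,\dot h,\ddot h)(T_j),\qquad(0,0,1),\qquad(0,B_j,-aB_j-1).
\]
These vectors are independent, since $h(T_j)B_j>0$.

By the implicit function theorem there is a small $r>0$ with the following property. For small $\eps$ and $(B,A')$ within $r$ of some $(B_i,A_l)$, in the maximum norm, \eqref{eq.match} has exactly one solution within $r$ of $(A_j,B_j,T_j)$. We write it as
\[
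A=\phi_j(B,A'),\qquad B'=\psi_j(B,A').
\]
As $\eps\to0$ we have $\phi_j\to A_j$, $\psi_j\to B_j$ and $T\to T_j$ in $C^1$. Let $\vartheta=o(1)$ bound the Lipschitz constants of all $\phi_j$ and $\psi_j$, and take $r$ so small that the boxes
\[
R_{ij}=\{|B-B_i|\le r,\ |A-A_j|\le r\}\subset\{V=0\}
\]
are disjoint. The orbit segment given by \eqref{eq.match} meets the boxes only at its endpoints. Near the endpoints this holds because $W>0$. Elsewhere it holds because $X$ is bounded below by a positive constant, while $X=o(1)$ on the boxes.

For $(j_n)\in\{1,\dots,N\}^{\mathbb Z}$, the equations
\begin{equation}\label{eq.cross}
A^n=\phi_{j_n}(B^n,A^{n+1}),\qquad B^{n+1}=\psi_{j_n}(B^n,A^{n+1})
\end{equation}
define a contraction of $\prod_nR_{j_{n-1}j_n}$ in the supremum norm. Its fixed point depends continuously on $(j_n)$ in the product topology. The corresponding orbits form a compact set $\Lambda$, and the return map on $\Lambda$ is conjugate to the full shift.

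For differences of orbit segments with the same symbols, and for tangent vectors, \eqref{eq.cross} gives
\begin{equation}\label{eq.cone}
\max(|\Delta A^n|,|\Delta B^{n+1}|)\le\vartheta\max(|\Delta B^n|,|\Delta A^{n+1}|).
\end{equation}
So the cone $|\Delta B|\le|\Delta A|$ is strictly invariant and is expanded by $1/\vartheta$ in forward time. The complementary cone has the same properties in backward time. This proves (b).

\subsection{Proof of Theorem \ref{thm.global}(c)}
\begin{lemma}\label{lem.bound}
There is $M$, independent of $\eps$, such that every solution either converges to $\Gamma$ or satisfies $|z(t)|\le M$ for all large $t$.
\end{lemma}
\begin{proof}
Suppose first that $X$ does not change sign for $t\ge t_1$. Then $I$ is monotone. Moreover $X(t)$ differs by a bounded function from $\int_{t_1}^th(t-s)\dot I(s)\,ds$, and this integral has the sign opposite to that of $X$. Since $h\ge h_0$ on $[1,\infty)$, it follows that $I$ is bounded. From $\ddot X+a\dot X+X=I$ we get $z\to(\lim I,0,0)$. The limit is an equilibrium, so $z\to0$.

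Otherwise there are infinitely many bounded maximal intervals on which $X<0$. Let $(t_1,t_2)$ be one of them, let $t_0$ be a point where $X$ attains its minimum on it, and put $d=-X(t_0)$. Let $\Theta$ be the positive measure on $[t_0,t_2]$ with density $F-1$ and an atom $W(t_0)$ at $t_0$. Its mass is $S=I(t_2)+d$. For $t\ge t_2$,
\begin{equation}\label{eq.rep}
X(t)=-d+\int h(t-s)\,d\Theta(s)+\int_{t_2}^th(t-s)(F(s)-1)\,ds .
\end{equation}
The corresponding formula on $[t_0,t_2]$ gives $|V|\le S$ there. Hence $X\le-d/2$, and so $F-1\ge d/(2\eps)$, during a time $d/(2S)$. It follows that $d\le2\sqrt\eps\,S$. In particular $d\le h_0S/2$ and $0\le I(t_2)\le S$.

Suppose that $S\ge S_0$, a large constant, and put $S'=S+\int_{t_2}^{t_2+1}F$. By \eqref{eq.rep},
\begin{align*}
X(t)&\ge\tfrac12h_0S-4&&\text{for }t_2+1\le t\le t_2+2,\\
X(t)&\ge\tfrac12h_0S'-2(t-t_2)&&\text{for }t\ge t_2+2 .
\end{align*}
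Thus $X\ge1$ on $[t_2+1,t_3]$, where $t_3=t_2+h_0S'/8$. Differentiating \eqref{eq.rep} gives
\[
|u(t_3)|+|W(t_3)|\le CS'e^{-\mu h_0S'/8}+Ce^{-1/\eps}.
\]
So $z(t_3)\in\mathcal T$ if $S_0$ is large, and the solution converges to $\Gamma$.

We may therefore assume $S<S_0$ for all these intervals. From $t_2$ until the next such interval begins, we have $F\le1$, and \eqref{eq.rep} gives
\[
0\le X(t)\le2S_0-h_0\int_{t_2}^{t-1}(1-F)\qquad\text{for }t\ge t_2+1 .
\]
Hence $I$ decreases by at most $2S_0/h_0+1$ during that time. Since $I$ increases where $X<0$, we eventually have $-2S_0/h_0-1\le I\le S_0$. The bound on $z$ follows from $\ddot X+a\dot X+X=I$.
\end{proof}

\begin{lemma}\label{lem.compact}
For small $\eps$, every solution with $|z(t)|\le M$ for $t\ge-1/\eps$ has the following properties.
\begin{itemize}
\item[(i)] If $X(0)\ge\delta$, then $N\ge1$ and the solution meets a box at a positive time.
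\item[(ii)] If $z(0)\in R_{ij}$, then $z(T)\in R_{jl}$ for some $l$ and some $T$ with $|T-T_j|\le r$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $z_n$ are counterexamples with $\eps_n\to0$. After passing to a subsequence, $X_n\to X$ in $C^1_{\rm loc}(\mathbb R)$, and $\dot X$ is Lipschitz. Since $\dot I_n=F_n-1$, the integrals of $F_n$ over compact intervals are bounded. Hence $X\ge0$. On $\{X>0\}$ the limit is free and the convergence is $C^2$. There $\dot I=-1$, and $I$ is bounded, so the components of $\{X>0\}$ are bounded. They are therefore flights. Also $I_n+t$ is increasing, so $\ddot X$ has one-sided limits and only upward jumps.

In case (i) the time $0$ lies in a flight, say the $j$th. In case (ii) Lemma \ref{lem.graze} shows, along a subsequence, that $X=X_A$ for small $t>0$, with $|A-A_j|\le r$. This must be a flight, so $A=A_j$. In both cases let $t_1>0$ be the end of the flight. Then $\ddot X(t_1+)\ge B_j>0$, so another flight, say the $l$th, begins at $t_1$. To reach a contradiction it suffices to show that $z_n$ crosses $V=0$ at times $t_n\to t_1$, with coordinates tending to $(B_j,A_l)$.

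We have $\dot W_n\ge-C$. Hence $B_j/2\le W_n\le M$ on a fixed small interval $\mathcal I$ centered at $t_1$, for large $n$. So $V_n$ has a unique zero $t_n\in\mathcal I$, with $t_n\to t_1$, and
\[
\tfrac14B_j(t-t_n)^2\le X_n(t)-X_n(t_n)\le\tfrac12M(t-t_n)^2\qquad\text{on }\mathcal I .
\]
Thus $\sqrt{\eps_n}F_n(t_n)$ is comparable to $\int_{\mathcal I}F_n$. This integral tends to $A_l-B_j>0$, because $\dot I_n=F_n-1$. Along a subsequence we get
\[
(W_n(t_n),\sqrt{\eps_n}F_n(t_n))\to(w_0,q_0)\in(0,\infty)^2 .
\]
In chart $\kappa_2$ the solutions converge to the solution of \eqref{eq.blasius} through $(0,w_0,q_0)$. This solution is global and has $w\ge B_j/2$, so $(w_0,q_0)\in\mathcal U$. Lemma \ref{lem.graze} now identifies $(w_-,w_+)$ with $(B_j,A_l)$.
\end{proof}

Consider a solution that converges neither to $\Gamma$ nor to the origin. By Lemmas \ref{lem.bound} and \ref{lem.lyap}, it eventually has $|z|\le M$, and it has $X>\delta$ at arbitrarily late times. By Lemma \ref{lem.compact} it then passes through an infinite sequence of boxes, and these passages satisfy \eqref{eq.cross}. Compare it with an orbit in $\Lambda$ that has the same future symbols. A nonzero difference cannot lie in the expanding cone, since it remains bounded. Hence \eqref{eq.cone} shows that the difference decays like $\vartheta^n$, and the solution converges to $\Lambda$.

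By \eqref{eq.cone}, the points of a segment $\{B={\rm const}\}\cap R_{ij}$ that have an infinite forward itinerary are covered by $N^n$ intervals of length $2r\vartheta^n$, for every $n$. Since $N\vartheta<1$, they form a null set. By Fubini's theorem, so do the solutions that converge to $\Lambda$. Finally, the stable manifold of the origin is a curve; see \eqref{eq.eig} below. This completes the proof of Theorem \ref{thm.global}. \qed

\section{Homoclinic orbits}\label{sec.homoclinic}
\subsection{Main result}
The characteristic polynomial of \eqref{eq.main} at the origin is $x^3+ax^2+x+1/\eps$. For small $\eps$ its roots are
\begin{equation}\label{eq.eig}
-\gamma,\qquad \tfrac12(\gamma-a)\pm i\varpi,\qquad\text{with }\gamma\sim\eps^{-1/3},\ \varpi>0 .
\end{equation}
So the origin is a saddle-focus with $0<\frac12(\gamma-a)<\gamma$, which is Shilnikov's condition for the reversed flow. By \cite{Shi1}, every neighborhood of a homoclinic loop to such an equilibrium contains infinitely many saddle periodic orbits.

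\begin{theorem}\label{thm.homoclinic}
Fix $j\ge1$, and let $Q^-<Q_j<Q^+$ be sufficiently close to $Q_j$. There is $g_0$ such that every path in the region $Q^-\le Q\le Q^+$, $g\ge g_0$ that joins $Q=Q^-$ to $Q=Q^+$ contains a parameter at which the origin of \eqref{eq.colpitts} has a homoclinic orbit.

In particular, for all large $g$ there is a Shilnikov homoclinic orbit at some $Q=Q_j(g)$, with $Q_j(g)\to Q_j$ as $g\to\infty$.
\end{theorem}

We follow the stable manifold of the origin backward in time and use a shooting argument. Put $s=-t$ and $Y(s)=X(-s)$, so that $V=-Y'$, $W=Y''$ and
\begin{equation}\label{eq.rev}
Y'''=aY''-Y'+1-e^{-Y/\eps}.
\end{equation}
Let $Y_0(s;a)$ be the solution of $Y_0'''=aY_0''-Y_0'+1$ with zero data at $s=0$.

\subsection{Chart $\kappa_3$}
\begin{lemma}\label{lem.stable}
One branch of the stable manifold of the origin is a solution $Y$ of \eqref{eq.rev} that depends continuously on $(a,\eps)$ and has the following property. If $Y_0>0$ on $(0,s]$, then $Y\to Y_0$ in $C^2[0,s]$ as $\eps\to0$, locally uniformly in $a$.
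\end{lemma}
\begin{proof}
With $Y=\eps y$ and $s=\sigma\tau$, $\sigma=\eps^{1/3}$, equation \eqref{eq.rev} becomes
\[
y'''=a\sigma y''-\sigma^2y'+1-e^{-y}.
\]
For $\sigma=0$ the origin is hyperbolic, with a one-dimensional unstable manifold. One branch lies in the invariant octant $y,y',y''>0$, and it crosses $y=1$ transversally. The crossing persists for small $\sigma$, and we place it at $s=0$. Then $Y(0)=\eps$, while $Y'(0)$ and $Y''(0)$ are positive and $o(1)$.

As long as $Y''>0$ we have $Y\ge\eps$ and $Y'''\le aY''+1$. On a fixed small interval this gives $Y'<0.1$, and hence $Y'''\ge1-e^{-1}-0.1>\frac12$. So $Y''$ stays positive and $Y\ge s^3/12$ on this interval. Thus $e^{-Y/\eps}$ is bounded there and tends to $0$ for $s>0$, which gives the convergence on this interval. Beyond it the perturbation is regular.
\end{proof}

\subsection{Proof of Theorem \ref{thm.homoclinic}}
Let $a_j=1/Q_j$ and $\delta=\frac12(3+a_j)^{-2}$. For $a=a_j$ we have $B_j=0$, so $Y_0$ is the $j$th flight run backward. It is positive on $(0,T_j)$, and $Y_0(T_j+x)=\frac12A_jx^2+\OO(x^3)$.

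For $a$ near $a_j$, the function $Y_0$ has a nondegenerate local minimum near $T_j$. Let $d(a)$ be its value and $A(a)$ the second derivative there. By Lemma \ref{lem.turn} and continuity,
\[
K(0,A(a))=j,\qquad d(a)=-G(0,A(a)).
\]
If $a<a_j$, then $j<J(a)$, so $A(a)<T_*(a)$ and $d(a)>0$. In the same way $d(a)<0$ for $a>a_j$.

Let $L_0$ be $L$ with the term $\eps(F-1)$ omitted. Along $Y_0$ with $a=a_j$ we have $L_0(T_j+x)=-A_j^2x+\OO(x^2)$. We can therefore choose $s_1<T_j<s_2$ close to $T_j$ such that $Y_0$ satisfies
\begin{equation}\label{eq.choice}
\begin{gathered}
Y_0<\delta\ \text{ and }\ Y_0''>0\ \text{ on }[s_1,s_2],\\
L_0>0\ \text{ and }\ Y_0^2+3L_0<\delta^2\ \text{ at }s_1,\\
L_0<0\ \text{ and }\ V<X\ \text{ at }s_2 .
\end{gathered}
\end{equation}
Take $a^\pm=1/Q^\mp$ so close to $a_j$ that, for $a\in[a^-,a^+]$, the inequalities \eqref{eq.choice} persist, the local minimum stays in $(s_1,s_2)$, and $Y_0>0$ on $(0,s_1]$. For small $\eps$, Lemma \ref{lem.stable} then gives $L(s_1)>0$ and $Y(s_1)^2+3L(s_1)<\delta^2$.

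Let $\mathcal A_\pm$ be the set of parameters for which there is $s>s_1$ such that
\[
Y<\delta\ \text{ on }[s_1,s],\qquad L(s)<0,\qquad \pm(V-X)(s)>0 .
\]
Both sets are open. They are disjoint by Lemma \ref{lem.lyap}, because $L$ decreases with $s$ while $Y<\delta$, and the set $\{L<0\}$ does not meet the plane $V=X$.

\smallskip
\textit{Parameters outside $\mathcal A_+\cup\mathcal A_-$ are homoclinic.} As long as $L\ge0$ and $Y\le\delta$, \eqref{eq.lyap} gives
\begin{equation}\label{eq.L2}
\int_{s_1}^s\left(|z|^2+\tfrac32|Y(F-1)|\right)\le3L(s_1)<\delta^2 .
\end{equation}
Consequently
\[
Y(s)^2\le Y(s_1)^2+\int_{s_1}^s(Y^2+Y'^2)\le Y(s_1)^2+3L(s_1)<\delta^2 .
\]
So the solution exists and satisfies $|Y|<\delta$ as long as $L\ge0$. If $L$ becomes negative, the parameter lies in $\mathcal A_+\cup\mathcal A_-$. Otherwise $z\in L^2(s_1,\infty)$, and \eqref{eq.rev} gives $z'\in L^2(s_1,\infty)$. Then $z\to0$ as $s\to\infty$, and the orbit is homoclinic.

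\smallskip
\textit{The side $a=a^-$ lies in $\mathcal A_-$.} Here $Y_0>0$ on $(0,s_2]$, so the claim follows from Lemma \ref{lem.stable} and \eqref{eq.choice}.

\smallskip
\textit{The side $a=a^+$ lies in $\mathcal A_+$.} Here $Y_0$ has a first zero in $(s_1,s_2)$, at which $V=V_0>0$ and $W>0$. Since $0<F\le1$ while $Y\ge0$, the solution $Y$ has a first zero $s_\eps$ nearby, and $z(s_\eps)$ converges to the corresponding point of $Y_0$. In particular $L(s_\eps)=VW+\frac{a+1}2V^2>0$.

As long as $L\ge0$, \eqref{eq.L2} gives $|Y'(s)-Y'(s_\eps)|\le\sqrt{s-s_\eps}$. For $0\le s-s_\eps\le V_0^2/16$ it follows that
\[
V\ge V_0/2,\qquad Y\le-V_0(s-s_\eps)/2 .
\]
If $L\ge0$ on this whole interval, then $\int|Y(F-1)|\to\infty$ as $\eps\to0$, contrary to \eqref{eq.L2}. Hence $L$ becomes negative inside the interval, and it does so with $V-X>0$.

\smallskip
A path that joins the two sides cannot be covered by the disjoint open sets $\mathcal A_\pm$. This proves the theorem. \qed

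\section{Strange attractors}\label{sec.srb}
\subsection{Main result}
The set $\Lambda$ of Theorem \ref{thm.global} is not attracting. We now show that chaos becomes attracting when $Q$ grows with $g$. Recall that an SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

\begin{theorem}\label{thm.srb}
For every sufficiently large $Q$ there is a set $\Delta_Q$ of gains, of positive Lebesgue measure, with the following property. For $g\in\Delta_Q$ the return map of \eqref{eq.colpitts} sends an annulus in $\Sigma$ into its interior, and it has a unique ergodic SRB measure there. Lebesgue almost every point of the annulus is generic for this measure. The gains in $\Delta_Q$ satisfy
\[
g=\left(\tfrac4c+o(1)\right)Q^2\log Q\qquad\text{as }Q\to\infty .
\]
\end{theorem}

\subsection{Rank one maps}
We use the following special case of the results of Wang and Young \cite{WY1,WY2,WY3}, in the formulation of \cite[Section 3.2]{WO}.

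Consider families of embeddings of $S^1\times[-1,1]$ into itself, depending on a parameter $\alpha\in[-1,1]$. Suppose that they converge, in $C^3$ with respect to $(\alpha,\theta,y)$, to $(f(\alpha,\theta,y),0)$. Put $f_\alpha=f(\alpha,\cdot,0)$, let $\mathcal C$ be the critical set of $f_0$, and assume the following.
\begin{itemize}
\item[(W1)] There are $\delta_0>0$ and $\lambda_0>\log10$ for which the $\delta_0$-neighborhood $\mathcal C'$ of $\mathcal C$ has these properties: $|f_0'|\ge e^{\lambda_0}$ outside $\mathcal C'$; $f_0''\ne0$ on $\mathcal C'$; the orbits of the critical values avoid $\mathcal C'$; and each $\theta\in\mathcal C'\setminus\mathcal C$ has a $p\ge1$ such that $f_0^i(\theta)\notin\mathcal C'$ for $0<i<p$ and $|(f_0^p)'(\theta)|\ge e^{\lambda_0p/3}$.
\item[(W2)] At $\alpha=0$, each critical value of $f_\alpha$ and the continuation of that point with fixed itinerary have different $\alpha$-derivatives.
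\item[(W3)] $\partial_yf\ne0$ at the critical points of $f_\alpha$, for $y=0$.
\item[(W4)] The ratio of the Jacobian determinants of each embedding at any two points is uniformly bounded.
\end{itemize}
Then every family sufficiently close to the limit has a positive measure set of $\alpha$ for which there is a unique ergodic SRB measure, and Lebesgue almost every point is generic for it.

\begin{lemma}\label{lem.sine}
Let $\beta\in2\pi\mathbb N$ with $\beta>20^4$. Then $f=\alpha+(\beta+y)\sin\theta$ satisfies (W1)--(W3).
\end{lemma}
\begin{proof}
The critical points are $\pm\pi/2$, and $f_0$ maps both to the fixed point $0$. Take $\delta_0=\beta^{-3/4}$ and $e^{\lambda_0}=\frac12\beta^{1/4}$. The first three properties in (W1) are immediate.

Let $\theta$ have distance $d\in(0,\delta_0)$ from $\mathcal C$. Then $f_0(\theta)$ has a representative $\theta_1$ with $0<|\theta_1|\le\beta d^2/2<1$. Put $\theta_{i+1}=\beta\sin\theta_i$, and let $p$ be the first index with $|\theta_p|>1$. Then $1<\beta^pd^2$. Since $|f_0'|\ge\beta/2$ on $[-1,1]$, we get
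\[
|(f_0^p)'(\theta)|\ge d\,(\beta/2)^p\ge(\tfrac12\beta^{1/2})^p\ge e^{\lambda_0p}.
\]
This proves (W1). The critical values have $\alpha$-derivative $1$, while the fixed point has $\alpha$-derivative $1/(1-\beta)$. This is (W2). Finally, $\partial_yf=\pm1$ at the critical points.
\end{proof}

\subsection{Proof of Theorem \ref{thm.srb}}
Fix $\beta$ as in Lemma \ref{lem.sine}, and let $a\to0$. Put $b=1/\eps=g/Q$, and write
\[
b=b_0+s,\qquad \eps_0=1/b_0,\qquad \zeta=Z/b_0,
\]
where $\zeta$ is the coordinate \eqref{eq.zeta} on $\Sigma$. The variables $s\in\mathbb R$ and $Z\in\mathbb C$ range over fixed bounded sets.

Let $I^+$ and $\zeta^+$ be the values of $I$ and $\zeta$ at the point $z^+$ of Lemma \ref{lem.hard}. Let $I_0$ and $\zeta_0$ be their values for $Z=s=0$. Both are $cb_0(1+o(1))$. The number
\[
Z_0=b_0\zeta_0e^{\lambda I_0}
\]
depends continuously on $b_0$, and
\[
\log|Z_0|=2\log b_0-\tfrac12acb_0(1+o(1))+\OO(1).
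\]
This tends to $+\infty$ at the large root of $acb_0=\frac72\log b_0$, and to $-\infty$ at the large root of $acb_0=5\log b_0$. We can therefore choose $b_0$ between these roots so that
\[
Z_0=-\frac{\beta}{2c}e^{i\varphi},\qquad\varphi\in[0,2\pi).
\]
Then $acb_0\sim4\log b_0$, so $b_0\sim\frac4cQ\log Q$, and Proposition \ref{prop.return} applies.

In what follows $o(1)$ is understood in $C^3$ with respect to $(Z,s)$. The quantities $u$, $W$ and $\log\eps$ vary by $\OO(1/b_0)$, so the $\Ot(1)$ terms in Lemma \ref{lem.hard} are constant up to $o(1)$. Since $u=\operatorname{Im}\zeta/\omega$ and $\omega\to1$, we obtain
\[
I^+=I_0+c(s-2\operatorname{Im}Z)+o(1),\qquad \zeta^+=\zeta_0(1+o(1)).
\]
The free flow returns to $\Sigma$ at the point $\hat\zeta=e^{\lambda T}\zeta^+$, with coordinates $(\hat u,\hat W)$. The time $T$ is determined by
\[
T=I^++a-a\hat u-\hat W-\chi(\hat u).
\]
For bounded $T-I_0$, the function $e^{\lambda T}\zeta^+$ and its derivatives with respect to $(T,Z,s)$ are $\OO(1/b_0)$. The implicit function theorem therefore gives $T=I^++o(1)$. As $\lambda\to i$, the return map is
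\[
Z\mapsto Z_0\,e^{ic(s-2\operatorname{Im}Z)}+o(1).
\]
The error in Proposition \ref{prop.return} is absorbed in the $o(1)$. Now put
\[
Z=-\frac{\beta+y}{2c}e^{i\theta},\quad|y|\le1,\qquad \alpha=\varphi+cs .
\]
On this annulus the return map becomes
\[
(\theta,y)\mapsto\left(\alpha+(\beta+y)\sin\theta,\ 0\right)+o(1).
\]
It is an embedding, being a first return map, and it sends the annulus into its interior.

It remains to verify (W4). The vector field has divergence $-a$, and its flux through $\Sigma$ has density $|V-\chi'(u)W|=1+o(1)$ in the coordinates $(u,W)$ on the annulus. The Jacobian determinant in these coordinates is thus $e^{-aT_{\rm ret}}(1+o(1))$, where the return time $T_{\rm ret}$ varies by $\OO(1)$. Passing to $(\theta,y)$ changes the determinant by a bounded factor. So (W4) holds. Since $g$ is an affine function of $\alpha$, the theorem follows. \qed

\section{Conclusion}
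We have described the Colpitts oscillator at large gain in terms of flights and impacts. Each threshold $Q_j$ carries a Shilnikov homoclinic bifurcation and adds one symbol to the horseshoe. For $g$ of order $Q^2\log Q$, the return map near the relaxation cycle folds and produces strange attractors.

The results are asymptotic. We give no numerical value for the required gain, so the theorems do not cover any particular moderate parameter value used in simulations. We have also not shown that $Q_j(g)$ is unique, or that the attractor of Theorem \ref{thm.srb} is the only one.

\appendix
\section{Analysis of the chart $\kappa_1$}\label{app.hard}
\subsection*{Proof of Lemma \ref{lem.hard}}
Take $\sigma=\eps/\nu$, with $\nu$ the initial value, and start at $\tau=-\ell$. With $q=e^{-\xi}$, system \eqref{eq.inner} and the definition of $\Sigma$ give
\[
\xi'''+a\sigma\xi''+\sigma^2\xi'+\rho=e^{-\xi},\qquad(\xi,\xi',\xi'')(-\ell)=(\ell,-1,w_0),
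\]
where
\begin{equation}\label{eq.par}
(\sigma,\rho,w_0)=(\eps\nu^{-1},\ \eps^2\nu^{-3},\ \eps W\nu^{-2}).
\end{equation}
We first treat $(\sigma,\rho,w_0)$ as independent complex parameters of modulus at most $\ell^{-6}$. Put $\eta=\xi-\xi_*$ and $q_*=e^{-\xi_*}\le Ce^{-|\tau|}$. The initial values of $\eta,\eta',\eta''$ are $\OO(\ell^{-6})$. As long as $\tau\le\ell$ and $|\eta|,|\eta'|,|\eta''|\le1$, we have
\[
|\eta'''|\le2q_*|\eta|+C\ell^{-6},
\]
and hence
\[
|\eta(\tau)|\le C\ell^{-3}+\int_{-\ell}^\tau(\tau-x)^2q_*(x)|\eta(x)|\,dx .
\]
We use $(\tau-x)^2\le2(1+\tau^2)(1+x^2)$ and apply Gronwall's inequality to $|\eta|/(1+\tau^2)$. This gives $|\eta|\le C\ell^{-3}(1+\tau^2)$. It follows that $\eta,\eta',\eta''$ are $\OO(1/\ell)$, so the estimates hold on all of $[-\ell,\ell]$. Therefore
\[
(\xi,\xi',\xi'')(\ell)=\left(\tfrac12c\ell^2+\OO(\ell),\ c\ell+\OO(1),\ c+o(1)\right),
\]
and these values are holomorphic in the parameters.

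Let $c_\ell$ be the value of $\xi''(\ell)$ at $\sigma=\rho=w_0=0$. The parameters \eqref{eq.par} are $\OO(\eps)$, together with all their derivatives with respect to $(u,W,\log\eps)$. Cauchy's estimates give $\xi''(\ell)=c_\ell+\Ot(\eps)$, and they show that $\xi(\ell)$ and $\xi'(\ell)$ are $\Ot(1)$. The lemma follows from
\[
X=\eps\left(\xi+\log(\eps^2\nu^{-3})\right),\qquad V=\nu\xi',\qquad W=\nu^2\eps^{-1}\xi''.
\]
Note that $\Sigma$ is not met again during this passage. Indeed, after leaving $\Sigma$ transversally, $X$ decreases until $V$ has left the range allowed in $\Sigma$. \qed

\subsection*{Proof of Proposition \ref{prop.return}}
Put $A=W^+\sim c\nu^2/\eps$, so that $aA\to\infty$. The free solution starting at $z^+$ is
\[
X=X^++Ah+V^+(\dot h+ah)-H .
\]
We show that it stays above $\eps\ell$ until its final descent to $\Sigma$.

On $[0,1]$ we have $\dot h\ge0$ and $H\le h$. Hence $X\ge X^+\ge\eps\ell$ there.

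For $t\ge1$ we use $2h\ge\dot h^2+1-E$, which gives
\[
Ah+V^+\dot h\ge\tfrac12A(1-E)-(V^+)^2/(2A).
\]
By compactness, $\int_t^{t+1}\dot h^2\ge c_1E(t)$ with $c_1>0$ uniform for bounded $a\ge0$. Since $\dot E=-2a\dot h^2$, it follows that $1-E(t)\ge c_2\min(at,1)$ for $t\ge1$, with $c_2\in(0,1)$. Therefore
\[
X\ge\tfrac12c_2A\min(at,1)-2t-o(1)\ge1\qquad\text{for }1\le t\le c_2A/8 .
\]

For later times we use
\[
X=I(z^+)-t+a-au-W,\qquad |u|+|W|\le CAe^{-\mu t}.
\]
Here $\mu=a/2$ if $a\le1$, and otherwise $\mu$ is bounded below by a positive constant. The hypothesis on $a$ gives $\mu A\ge1.4\log A$. Hence $X\ge A/10-o(A)$ on $[c_2A/8,\,0.9A]$, while $u$ and $W$ are $o(1)$ for $t\ge0.9A$. So $X$ then decreases and reaches $\Sigma$ transversally, at a time $T=I(z^+)+\OO(1)$.

To pass to the true flow, multiply $F$ by a smooth cutoff function of $X/(\eps\ell)$ that vanishes below $\frac14$ and equals $1$ above $\frac12$. The product and all its derivatives are $\OO(\eps^n)$ for every $n$, uniformly on $\mathbb R^3$. The linearized free flow is bounded, and $T=\OO(1/\eps)$. By Gronwall's inequality, the modified flow and the free flow differ by $\OO(\eps^n)$ for every $n$, together with their derivatives. The orbits stay in $X>\eps\ell/2$, where the modified flow is the true one. \qed

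\section{Analysis of the chart $\kappa_2$}\label{app.graze}
In this chart \eqref{eq.inner} reads
\[
v'=w,\qquad w'=q-\sigma(aw+\sigma v+1),\qquad q'=-vq .
\]
Fix a point of $\mathcal U$ and put $w_*=w_-/4$. For $\sigma=0$ the solution has $|v|\ge4w_*|\tau|$, so $q$ has Gaussian decay and $w_+$ is finite. Choose $\tau_0$ with $\pm v(\pm\tau_0)>1$ and $q(\pm\tau_0)<w_*$.

For nearby complex data and small $\sigma\ge0$, we have $\operatorname{Re}v>1$, $|q|<w_*$ and $\operatorname{Re}w>3w_*$ at $\tau_0$. Let $0<t_0\le1$. As long as $|w-w(\tau_0)|\le2w_*$ and $\sigma\tau\le t_0$, it follows that
\[
\operatorname{Re}v\ge1,\qquad |q|\le w_*e^{-(\tau-\tau_0)},\qquad|\sigma v|\le C .
\]
These bounds give $|w-w(\tau_0)|\le w_*+Ct_0$. For small $t_0$ they therefore continue to hold. Negative times are treated in the same way. Thus, on a fixed complex neighborhood of the data,
\begin{equation}\label{eq.tail}
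|q|\le Ce^{-|\tau|},\qquad |w|\le C,\qquad \operatorname{Re}w\ge w_*\qquad\text{for }\sigma|\tau|\le t_0 .
\end{equation}

\subsection*{Proof of Lemma \ref{lem.lock}}
Taking $\sigma=0$ in \eqref{eq.tail} shows that $\mathcal U$ is open and that $w_\pm$ are analytic. By Cauchy's estimates, $q\to0$ and $w\to w_\pm$ exponentially, together with their derivatives with respect to the data.

System \eqref{eq.blasius} is invariant under the scaling with weights $(1,2,3)$. It is therefore enough to take $w_0=1$ and $q_0=p$. We must show that $\mathcal P=\{p\,|\,(1,p)\in\mathcal U\}$ is an interval, and that $w_-/w_+$ maps it diffeomorphically onto $(0,1)$.

The function $\phi=\partial_pq+v\,\partial_pw$ satisfies
\[
\phi''+v\phi'=w\phi,\qquad\phi(0)=1,\qquad\phi'(0)=0 .
\]
Equivalently $(\phi'/q)'=w\phi/q$. Since $w>0$, this gives $\phi\ge1$ on $\mathbb R$. On the other hand, $\phi=v\,\partial_pw_\pm+o(1)$ and $v\to\pm\infty$ as $\tau\to\pm\infty$. Hence
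\[
\partial_pw_+>0>\partial_pw_- .
\]

While $w\ge\frac12$ we have $q\le pe^{-\tau^2/4}$. So all small $p$ belong to $\mathcal P$, and $|w_\pm-1|\le p\sqrt\pi$ for such $p$. If $p\in\mathcal P$, then $|v|\le1$ and $q\ge p/e$ on $[-1,0]$, which forces $p<e$. Next, suppose that $p_n\in\mathcal P$ converge to $p>0$ and that $w_-(p_n)$ is bounded away from $0$. For $\tau\le0$ these solutions satisfy $w_-(p_n)\le w\le1$, $|v|\le|\tau|$ and $q\le p_n$. Passing to the limit gives $p\in\mathcal P$.

Since $w_-$ is decreasing in $p$, no component of $\mathcal P$ can have a positive left endpoint. So $\mathcal P=(0,p_*)$, and $w_-\to0$ as $p\to p_*$. Thus $w_-/w_+$ decreases from $1$ to $0$ with nonzero derivative. \qed

\subsection*{Proof of Lemma \ref{lem.graze}}
We have $F\,dt=q\,d\tau$ and $z^\eps(0)\to(0,0,w_0)$. By \eqref{eq.tail} and dominated convergence, the measure $F\,dt$ on $[0,t_0]$ converges to an atom of mass $w_+-w_0$ at $t=0$. So \eqref{eq.voc} and its first two derivatives give
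\[
z^\eps(t)\to z_{w_0}(t)+(w_+-w_0)(h,\dot h,\ddot h)(t)=z_{w_+}(t)\qquad\text{for }0<t\le t_0 .
\]
In the same way $z^\eps(t)\to z_{w_-}(t)$ for $-t_0\le t<0$. The convergence is uniform on a complex neighborhood of the data, so the derivatives with respect to the data converge as well. It extends to all the stated times, because $F\to0$ with all derivatives on compact subsets of $\{X>0\}$. The last claim of the lemma is contained in \eqref{eq.tail}. \qed

\end{document}
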